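\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sk}{Sk}

\begin{document}

\title{The Limits of Tolerance in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{miller2025} characterizes the endpoint rules for aggregating intervals by responsiveness, anonymity, continuity, and ordinal neutrality, and leaves open the aggregation of convex sets in several dimensions.
I extend ordinal neutrality to $\R^d$ by means of order types, and determine all rules that satisfy it together with continuity.
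Each such rule takes a vote, with abstention, on every linear restriction and imposes those that pass.
Neither responsiveness nor anonymity is needed, and neutrality can be weakened to a condition on one profile at a time.
For $d\geq2$ and $n$ agents, exactly $\lceil n/(d+1)\rceil$ rules satisfy all four axioms.
On the line, I also determine all responsive and ordinally neutral rules, continuous or not.
\end{abstract}

\section{Introduction}

A court that measures conduct against the standards of a community must often weigh several features of that conduct at once.
A speed that is acceptable at a long following distance may be reckless at a short one.
Members of the community can disagree about where the limits lie, and also about how one feature trades off against another.

\citet{miller2025} studies the case of a single feature, where a standard is an interval.
His main theorem states that a rule is responsive, anonymous, continuous, and ordinally neutral if and only if it is an \textit{endpoint rule}: for some fixed $p$ and $q$ with $p+q\leq n+1$, its output runs from the $p$-th lowest of the $n$ lower endpoints to the $q$-th highest of the $n$ upper endpoints.
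His conclusion raises the problem of several features.
A standard is then a convex set, and it can no longer be described by finitely many numbers.

I give a characterization that holds in every dimension and uses only two of the four axioms.
The rules that emerge are the \textit{half-space rules}.

To see how they work, consider a proposed linear restriction, such as a requirement that following distance exceed a given multiple of speed.
An individual supports the restriction if all the conduct she tolerates complies with it.
She opposes it if the conduct she tolerates is bounded away from compliance.
Otherwise she abstains.
A half-space rule fixes a voting procedure, applies it to every linear restriction, and permits the conduct that complies with all restrictions that pass.
With $d\geq2$ features, something is always permitted exactly when any $d+1$ winning tallies have a supporter in common.

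The axioms of responsiveness, anonymity, and continuity extend directly to convex sets.
Ordinal neutrality requires a choice.
On the line, it can be read as equivariance under bijections that preserve betweenness and direction.
In higher dimensions such bijections are affine, and this reading fails to exclude even averaging.
But the axiom has a second, equivalent reading on the line: whether an action is permitted depends only on how that action and the individual endpoints are ordered.
The counterpart of order in $\R^d$ is the \textit{order type} of \citet{gp1983}, which records the orientation of every $d+1$ points.
I adopt this second reading.

The characterization uses only a small part of the axiom, which I call \textit{weak neutrality}.
On the line, it says that two actions are treated alike if they lie on the same side of every individual endpoint.
It makes no comparison between different profiles.

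The main result, Theorem~\ref{main}, is that continuity and weak neutrality characterize the half-space rules.
Theorem~\ref{four} adds responsiveness and anonymity.
On the line, it gives Miller's characterization with weak neutrality in place of ordinal neutrality.
For $d\geq2$, it gives the \textit{depth rules}, under which a restriction passes when its supporters meet a fixed quota greater than $dn/(d+1)$.
Equal treatment of directions, which is a separate axiom on the line, is then a consequence.

\subsection{Rules without continuity}

\citet{miller2025} shows by example that his theorem fails without continuity.
His example switches between two endpoint rules according to whether the individual intervals overlap.
Theorem~\ref{contingent} shows that such dependence on overlaps is the only additional freedom available on the line.
It describes all responsive and ordinally neutral rules, without assuming continuity or anonymity.

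\subsection{Other literature}

\citet{yu2026} characterizes strategyproof interval aggregation without anonymity.
That work concerns one dimension, and it rests on preferences, which play no part here.
\citet{miller2013} studies standards on an unstructured set of alternatives and gives conditions under which a prohibition requires unanimity.
Theorem~\ref{four} yields a similar conclusion for linear restrictions once $d\geq n-1$.

Continuous or nondecreasing order invariant functions on $\R^n$ are lattice polynomials \citep[see][Section 4]{mm2009}, and continuous piecewise linear functions have max--min representations \citep{ov2002}.
The case $d=1$ of Theorem~\ref{main} is a close relative of these results, and the proof of Theorem~\ref{contingent} uses a rescaling argument of the kind found in this literature and in \citet{miller2025}.
The principal contribution of the present paper is the case $d\geq2$.

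The depth rules themselves are known.
They are the level sets of the half-space depth of \citet{tukey1975}, as extended to families of convex sets by \citet{mt2016}.
Their non-emptiness is a form of the centerpoint theorem \citep{rado1946}.
\citet{schnider2021} studies depth measures for point sets that depend only on the order type, and gives axioms under which such a measure approximates Tukey depth.
\citet{ghw2013} classify continuous operations on compact convex sets that commute with invertible linear maps, a class that includes averaging.

The quota $d/(d+1)$ and the intersection condition on winning coalitions are familiar from the study of the core of a voting game \citep{greenberg1979,nakamura1979,schofield1984}.
Games with abstention are studied by \citet{fm1997}.
In those works the game is given.
Here its existence is derived from axioms that mention neither voting nor coalitions.

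\section{Half-space Rules}

Let $N\equiv\{1,\dots,n\}$ be the set of agents and let $d\geq1$.
A \textit{standard} is a non-empty bounded open convex subset of $\R^d$.
The set of standards is $\Sigma$, and a \textit{rule} is a function $f:\Sigma^N\rightarrow\Sigma$.
The distance between two standards is the Hausdorff distance between their closures.
For $d=1$, the next three axioms are those of \citet{miller2025}.

\begin{description}
\item[Responsiveness:] $f(S)\subseteq f(T)$ whenever $S_i\subseteq T_i$ for every $i\in N$.
\item[Anonymity:] Permuting the components of $S$ leaves $f(S)$ unchanged.
\item[Continuity:] The function $f$ is continuous.
\end{description}

For a finite set $A\subset\R^d$, let $\hull{A}$ be the interior of its convex hull.
The set $A$ is \textit{spanning} if $\hull{A}\neq\varnothing$.
A hyperplane is \textit{spanned by} $A$ if it contains $d$ affinely independent points of $A$.
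Let $[x_0,\dots,x_d]\equiv\det(x_1-x_0,\dots,x_d-x_0)$.
A \textit{relabeling} of a finite spanning set $X$ is an injection $\phi:X\rightarrow\R^d$ such that $[x_0,\dots,x_d]$ and $[\phi(x_0),\dots,\phi(x_d)]$ have the same sign (positive, negative, or zero) for all $x_0,\dots,x_d\in X$.

\begin{description}
\item[Ordinal neutrality:] For all finite spanning sets $V_1,\dots,V_n$, every $x\in\R^d$, and every relabeling $\phi$ of $\{x\}\cup\bigcup_iV_i$,
\[x\in f(\hull{V_1},\dots,\hull{V_n})\iff\phi(x)\in f(\hull{\phi(V_1)},\dots,\hull{\phi(V_n)}).\]
\end{description}

For $d=1$, the relabelings are the restrictions of increasing bijections of $\R$, so this axiom is equivalent to Miller's.
Relabelings that move only $x$ give the following consequence.

\begin{description}
\item[Weak neutrality:] For all finite spanning sets $V_1,\dots,V_n$, if $x$ and $y$ lie strictly on the same side of every hyperplane spanned by $\bigcup_iV_i$, then $f(\hull{V_1},\dots,\hull{V_n})$ contains both or neither.
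\end{description}

A \textit{half-space} is a set $H=\{x:\theta\cdot x<c\}$, where the unit vector $\theta$ is its \textit{direction}.
At a profile $S$, agent $i$ \textit{supports} $H$ if $S_i\subseteq H$, \textit{opposes} $H$ if $\cl S_i\cap\cl H=\varnothing$, and \textit{abstains} otherwise.
A \textit{tally} is a pair $(C,D)$ with $C\subseteq D\subseteq N$, and tallies are ordered by inclusion in both components.
In the tally $t(S,H)$, the set $C$ consists of the supporters and $D$ of all who do not oppose.

A \textit{game} is a non-empty set of tallies that contains every tally above any of its members.
A \textit{constitution} $\W$ assigns a game $\W_\theta$ to each direction, subject to the following \textit{intersection condition}.
\begin{itemize}
\item If $d\geq2$, the same game, also written $\W$, serves for every direction, and any $d+1$ of its tallies (not necessarily distinct) have a common supporter.
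\item If $d=1$, every tally in $\W_1$ has a common supporter with every tally in $\W_{-1}$.
\end{itemize}
A half-space $H$ with direction $\theta$ \textit{passes} at $S$ if $t(S,H)\in\W_\theta$.
The \textit{half-space rule} with constitution $\W$ is
\[f^{\W}(S)\equiv\bigcap\{H:H\text{ passes at }S\}.\]

\begin{thm}\label{main}
For every $d\geq1$ and every rule $f$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ satisfies continuity and ordinal neutrality;
\item[(b)] $f$ satisfies continuity and weak neutrality;
\item[(c)] $f$ is a half-space rule.
\end{enumerate}
The constitution of such a rule is unique.
The rule is anonymous if and only if its games are invariant under permutations of $N$.
It is responsive if and only if, in each of its games, membership of $(C,D)$ depends only on $C$.
\end{thm}

For a positive integer $p\leq\lceil n/(d+1)\rceil$, the \textit{depth rule} $f^p$ passes a half-space when at least $n-p+1$ agents support it.
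Since an open convex set is the intersection of the half-spaces that contain it,
\[f^p(S)=\bigcap_{|C|=n-p+1}\conv\bigcup_{i\in C}S_i.\]
For example, let $d=2$ and $n=4$, and let the standards be the translates of the square $(-1,1)^2$ by the vectors $(\pm2,\pm2)$.
Then $f^1(S)=(-3,3)^2$ and $f^2(S)=\{x:|x_1|+|x_2|<2\}$.

\begin{thm}\label{four}
A rule satisfies responsiveness, anonymity, continuity, and weak (or ordinal) neutrality if and only if it is an endpoint rule, when $d=1$, or a depth rule, when $d\geq2$.
If $d\geq2$ and $n\leq d+1$, the last three axioms alone characterize the convex hull rule $f^1$.
\end{thm}

All proofs appear in the appendix.
When $d\geq2$ and $n\geq d+2$, none of the four axioms in Theorem~\ref{four} can be omitted.

First, the rule $f(S)=S_1$ violates only anonymity.

Second, the game $\{(C,N):|C|\geq n-1\}$ passes a restriction when nobody opposes and at most one agent abstains.
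By Theorem~\ref{main}, its rule violates only responsiveness.

Third, the Minkowski average $\frac1n(S_1+\dots+S_n)$ is responsive, anonymous, and continuous.
It is not a depth rule, as concentric balls of radii $1,\dots,1,2$ show.
It commutes with every affine bijection, so equivariance under bijections that preserve betweenness cannot replace neutrality in either theorem.

Fourth, following Miller's example, apply $f^1$ when the standards intersect pairwise and $f^2$ otherwise.
This rule is responsive and anonymous.
It is ordinally neutral because relabelings preserve separation by hyperplanes (see the proof of Lemma~\ref{suff}).
It is not a depth rule, and so it violates continuity.

\section{Rules Without Continuity}

In this section $d=1$.
The \textit{overlap pattern} of a profile $S$ is the matrix $o(S)$ whose entry $o(S)_{ij}\in\{-1,0,1\}$ is the sign of $\sup S_i-\inf S_j$.
Patterns are compared entry by entry.
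Assign to each pattern $o$ two non-empty families $\Co^+(o)$ and $\Co^-(o)$ of non-empty subsets of $N$ such that
\begin{enumerate}
\item[(i)] if $o\leq o'$, then $\Co^+(o')\subseteq\Co^+(o)$ and $\Co^-(o')\subseteq\Co^-(o)$;
\item[(ii)] if $C\in\Co^+(o)$ and $C'\in\Co^-(o)$, then $o_{ij}=1$ for some $i\in C$ and $j\in C'$.
\end{enumerate}
The corresponding \textit{contingent rule} is
\[f(S)=\Bigl(\max_{C'\in\Co^-(o(S))}\ \min_{j\in C'}\ \inf S_j,\ \ \min_{C\in\Co^+(o(S))}\ \max_{i\in C}\ \sup S_i\Bigr).\]

\begin{thm}\label{contingent}
For $d=1$, a rule satisfies responsiveness and ordinal neutrality if and only if it is a contingent rule.
\end{thm}

The families list the coalitions that can impose an upper or a lower limit.
Coalitions can lose this power as the intervals come to overlap more.
In Miller's example, both families equal $\{N\}$ when every entry of $o$ is $1$, and they equal $\{C:|C|\geq n-1\}$ otherwise.

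\section{Other applications}

Convex sets are also aggregated outside the law.
Experts may report regions of plausible values for several parameters, and legislators may propose sets of policies from which an agency can choose.
In distributed computing, intersections of convex hulls of the form $f^p$ are used to guard against faulty inputs \citep{mhvg2015}.

The results suit applications in which mixtures of alternatives are meaningful but distances should not influence the outcome.
Neutrality is less compelling when distances carry information, as they may in forecasting.
The model also presumes a linear structure: a nonlinear rescaling of one coordinate can destroy the convexity of a standard.

\section{Conclusion}

Continuity and weak neutrality force a community to set its standard by voting on linear restrictions.
When there are $d\geq2$ features and the rule is anonymous, a restriction needs the support of more than the fraction $d/(d+1)$ of the community.
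The more features there are, the closer the rule must come to unanimity.

On the line, Theorems~\ref{main} and~\ref{contingent} describe every ordinally neutral rule that is either continuous or responsive.
I have not classified the responsive but discontinuous rules in higher dimensions.

\section*{Appendix}

I use three classical theorems \citep[see][]{schneider2014}.
A finite family of convex sets in $\R^d$ has a common point if every $d+1$ or fewer of them do (Helly).
A list of $d+2$ points can be split into two parts whose convex hulls meet (Radon).
A bounded sequence of non-empty compact convex sets has a convergent subsequence (Blaschke).

I also use some elementary facts about $K\in\Sigma$.
If $y\in K$ and $z\in\cl K$, the segment $[y,z)$ lies in $K$.
If $K_m\rightarrow K$, then each compact subset of $K$ eventually lies in $K_m$, and each compact set disjoint from $\cl K$ is eventually disjoint from $\cl K_m$.
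Hence each point of $\partial K$ is a limit of points of $\partial K_m$, and the following holds.

\begin{description}
\item[Path principle:] If $K^s\in\Sigma$ varies continuously as $s$ ranges over an interval, and $x\notin\partial K^s$ for all $s$, then $x$ belongs to all of the $K^s$ or to none.
\end{description}

\begin{lem}\label{suff}
Every half-space rule takes values in $\Sigma$ and satisfies continuity and ordinal neutrality.
\end{lem}

\begin{proof}
Let $u_i(\theta)$ and $\ell_i(\theta)$ be the supremum and the infimum of $\theta\cdot x$ over $S_i$, and put
\[g_S(\theta)\equiv\min_{(C,D)\in\W_\theta}\max\Bigl\{\max_{i\in C}u_i(\theta),\ \max_{j\in D}\ell_j(\theta)\Bigr\},\qquad m(S,x)\equiv\min_{|\theta|=1}\bigl(g_S(\theta)-\theta\cdot x\bigr).\]
The half-space $\{x:\theta\cdot x<c\}$ passes if and only if $c\geq g_S(\theta)$.
Thus $f^\W(S)=\{x:m(S,x)>0\}$.
This set is open and convex because $m(S,\cdot)$ is continuous and concave.
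It lies in $\conv\bigcup_iS_i$ because every game contains $(N,N)$.
For $d\geq2$ it contains $\bigcap_{(C,D)\in\W}\conv\bigcup_{i\in C}S_i$, which is non-empty by the intersection condition and Helly's theorem.
For $d=1$ it is the intersection of two passing half-lines, and it contains the standard of their common supporter.

To prove continuity, fix $S$ and $y$ with $r\equiv m(S,y)>0$.
Let each $T_i$ be within $\varepsilon<r/2$ of $S_i$, so that $|m(S,\cdot)-m(T,\cdot)|\leq\varepsilon$.
Put $\lambda=2\varepsilon/r$.
If $x\in f^\W(S)\cup f^\W(T)$, then $m(S,x)>-\varepsilon$, and concavity gives $m(S,(1-\lambda)x+\lambda y)>\varepsilon$.
So $(1-\lambda)x+\lambda y$ belongs to both sets.
As the sets are uniformly bounded, their distance tends to zero with $\varepsilon$.

To prove ordinal neutrality, let $\phi$ be a relabeling of $X$ and let $h$ be an affine function.
I claim that there is an affine function $h'$ such that $h'(\phi(a))$ has the sign of $h(a)$ for every $a\in X$.
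(This is a standard fact about oriented matroids; see \citealp{blswz1999}.)
Consider the affine functions that, at each $a\in X$, either vanish or have the sign of $h(a)$.
They form a polyhedral cone, which is pointed because $X$ is spanning.
So $h$ is a sum of functions on extreme rays of this cone.
Each summand vanishes at $d$ affinely independent points $a_1,\dots,a_d\in X$, and hence is a multiple of $[a_1,\dots,a_d,\cdot\,]$.
Replace it by the same multiple of $[\phi(a_1),\dots,\phi(a_d),\cdot\,]$.
Each summand keeps its signs, and no two have opposite signs at a point of $X$, so the new sum is the required $h'$.

Now $x\notin f^\W(S)$ if and only if some half-space $\{h<0\}$ with $h(x)=0$ passes.
When $S_i=\hull{V_i}$, its tally is determined by the signs of $h$ on the $V_i$.
Hence $\{h'<0\}$ has the same tally at the relabeled profile, and $h'(\phi(x))=0$.
When $d=1$ it also has the same direction.
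Thus $\phi(x)$ is excluded whenever $x$ is.
The converse follows by using $\phi^{-1}$.
\end{proof}

Given a rule $f$, a tally is \textit{decisive in direction} $\theta$ if $f(S)\subseteq H$ whenever $H$ has direction $\theta$ and $t(S,H)$ is at least that tally.
It is \textit{decisive} if it is decisive in every direction.

\begin{lem}\label{dec}
(a) For every rule, the decisive tallies (for $d=1$, those decisive in the respective directions) satisfy the intersection condition.
(b) For $f^\W$, they are exactly the tallies of $\W$.
\end{lem}

\begin{proof}
(a) Let the unit vectors $\theta_0,\dots,\theta_d$ be the vertices of a regular simplex centered at $0$, and let $H_k=\{x:\theta_k\cdot x<0\}$.
Any $d$ of these half-spaces meet, but all $d+1$ do not.
Let $(C_k,D_k)$ be decisive in direction $\theta_k$, and suppose that $\bigcap_kC_k=\varnothing$.
Let $S_i$ be the intersection of the open unit ball with those $H_k$ for which $i\in C_k$.
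Then $S_i\in\Sigma$ and $0\in\cl S_i$, so $t(S,H_k)\geq(C_k,N)$.
Hence $f(S)\subseteq\bigcap_kH_k=\varnothing$, a contradiction.

(b) The tallies of $\W$ are decisive by definition.
For $d=1$, a half-line contains $f^\W(S)$ only if it passes, which gives the converse.
Let $d\geq2$ and $(C,D)\notin\W$, and let $e_1$ be the first coordinate vector.
Give the members of $C$ the unit ball about $0$, the members of $D\setminus C$ the ball of radius $20$ about $0$, and the others the unit ball about $10e_1$.
Then $H=\{x:x_1<2\}$ has tally $(C,D)$.
I show that $f^\W(S)\not\subseteq H$.

If $(N\setminus D,N)\in\W$, then every passing half-space has a supporter outside $D$, and so $10e_1\in f^\W(S)$.
Otherwise, consider any $H'=\{x:\theta\cdot x<3\theta\cdot e_1\}$.
The members of $D\setminus C$ abstain.
If $H'$ contains the unit ball about $0$, then $\theta\cdot e_1\geq1/3$, so the agents outside $D$ oppose and the tally is $(C,D)$.
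If not, the tally is at most $(N\setminus D,N)$.
In neither case does $H'$ pass, and so $3e_1\in f^\W(S)$.
\end{proof}

In Lemmas~\ref{skel}--\ref{core}, \textbf{$d\geq2$ and $f$ satisfies continuity and weak neutrality}.
The aim is to show that every facet of an outcome has a decisive tally.
The method is to gather all points beyond the facet into a single point.

A \textit{configuration} is a list $V=(V_1,\dots,V_n)$ of non-empty finite subsets of $\R^d$.
Write $V_C\equiv\bigcup_{i\in C}V_i$, and write $V\cup V'$ for the componentwise union.
The distance between configurations is the largest Hausdorff distance between corresponding components.
In particular, sliding a copy of a point away from the original is a continuous motion.
A configuration is \textit{full} if each $V_i$ is spanning.
The full configurations are dense, and on them $F(V)\equiv f(\hull{V_1},\dots,\hull{V_n})$ is continuous.

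A \textit{piece} of $V$ is the convex hull of at most $d$ points of $V_N$.
The \textit{skeleton} $\Sk(V)$ is the union of the pieces.
It is compact and nowhere dense, and it depends continuously on $V$.
I repeatedly use the following fact.

\begin{description}
\item[Radial invariance:] Whether $x$ lies in the convex hull of finitely many points is unaffected if each point $a$ is replaced by $x+\lambda_a(a-x)$, where $\lambda_a>0$.
\end{description}

\begin{lem}\label{skel}
If $V$ is full, then $F(V)$ is the interior of a polytope, $\partial F(V)\subseteq\Sk(V)$, and $F(V)\subseteq\hull{V_N}$.
\end{lem}

\begin{proof}
By weak neutrality, $\partial F(V)$ is covered by the finitely many hyperplanes spanned by $V_N$.
This gives the first claim.
The third follows from the second, because a bounded set lies in the convex hull of its boundary.

Suppose that $x\in\partial F(V)\setminus\Sk(V)$.
By continuity, such a point also exists for all nearby configurations.
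So I may assume that each $V_i$ has at least $d+2$ points, and that any $d+1$ points of $V_N$ are affinely independent.
After moving $x$ slightly, I may also assume that it lies in the relative interior of a facet and on just one spanned hyperplane $G$, spanned by $v_1,\dots,v_d$.
Take $x$ as the origin.
Then every other set of $d$ points of $V_N$ is linearly independent.

Write $0=\sum_kc_kv_k$ with $\sum_kc_k=1$.
Since $0\notin\Sk(V)$, some coefficient, say $c_1$, is negative.
Let $\lambda^*=-c_1/(1-c_1)\in(0,1)$.
For $\lambda\in[\lambda^*,1]$, obtain $V^\lambda$ by replacing $v_1$ with $\lambda v_1$.
Each $V^\lambda$ is full, because each agent has $d+1$ unmoved points.
The other sets of $d$ points remain linearly independent.
By compactness, there is a ball $B$ about $0$ that meets no hyperplane spanned by any $V^\lambda_N$, except for $G$.

One open half of $B\setminus G$ lies in $F(V)$ and the other lies outside it.
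By the path principle, the same is true of $F(V^{\lambda^*})$.
However, $\lambda^*v_1,v_2,\dots,v_d$ are affinely dependent, because $c_1/\lambda^*+c_2+\dots+c_d=0$.
So $B$ meets no hyperplane at all that is spanned by $V^{\lambda^*}_N$.
This contradicts weak neutrality.
\end{proof}

Gathering points may shrink an agent's set to a single point, so $F$ must be extended.
Call $V$ \textit{regular} if $F(V')$ converges in $\Sigma$ as $V'\rightarrow V$ through full configurations, and denote the limit by $F(V)$.
Full configurations are regular.
As an extension by limits, $F$ is continuous on the regular configurations.
The inclusion $\partial F(V)\subseteq\Sk(V)$ passes to the limit.

\begin{lem}\label{reg}
If some fixed ball lies in $F(V')$ for all full $V'$ near $V$, then $V$ is regular.
\end{lem}

\begin{proof}
Let $y\notin\Sk(V)$.
Choose $\varepsilon>0$ so that $y\notin\Sk(V')$ for all $V'$ at distance less than $\varepsilon$ from $V$.
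Let $V'$ and $V''$ be full configurations in this neighborhood.
Each point of $V''_i$ lies in the open $\varepsilon$-ball about some point of $V_i$, and that ball also contains a point of $V'_i$.
Sliding copies within these balls joins $V'$ to $V'\cup V''$ through full configurations in the neighborhood.
The same holds for $V''$.
By Lemma~\ref{skel} and the path principle, $y\in F(V')$ if and only if $y\in F(V'')$.

For full $V'$ near $V$, the sets $F(V')$ are uniformly bounded and contain a fixed ball.
By Blaschke's theorem, along every sequence $V'\rightarrow V$ they have a subsequence that converges in $\Sigma$.
Let $K$ and $K'$ be two such limits.
If the open set $K\setminus\cl K'$ were non-empty, it would contain a point $y\notin\Sk(V)$, contrary to the first paragraph.
By symmetry, $K=K'$.
\end{proof}

An \textit{apex triple} $(H,z,U)$ consists of a half-space $H$, a point $z\notin\cl H$, and a configuration $U$ with $U_N\subseteq\cl H\cup\{z\}$, such that $U_i$ is spanning whenever $z\notin U_i$.
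Its \textit{type} is the tally $(C,D)$ with $C=\{i:z\notin U_i\}$ and $D=\{i:U_i\cap\cl H\neq\varnothing\}$.
The triple is full or regular if $U$ is.

\begin{lem}\label{apex}
Fix a tally $(C,D)$.
Let $\A$ be either (i) the class of full apex triples of this type, provided that $D=N$, or (ii) the class of all apex triples of this type, provided that all are regular.
Then either $F(U)\subseteq H$ throughout $\A$, or $z\in\cl F(U)$ throughout $\A$.
In the former case, $(C,D)$ is decisive.
\end{lem}

\begin{proof}
\textbf{Step 1:} Each triple in $\A$ satisfies exactly one of the two alternatives.

They are clearly incompatible.
If $F(U)\not\subseteq H$, choose $y\in F(U)\setminus\cl H$ outside the affine hull of every piece.
The segment $[y,z)$ avoids $\cl H$.
A piece that met it would therefore contain $z$, and would have $y$ in its affine hull.
So $[y,z)$ avoids $\Sk(U)$, and hence avoids $\partial F(U)$.
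It follows that $[y,z)\subseteq F(U)$.

\textbf{Step 2:} The same alternative holds throughout $\A$.

Both alternatives are closed conditions, so it suffices to join any two triples $(H,z,U)$ and $(H',z',U')$ by a path in $\A$.
Since $d\geq2$, a continuous family of rotations, translations, and dilations carries $(H,z)$ to $(H',z')$.
Applying it to the first triple, I may assume that $(H,z)=(H',z')$.
For each $i\in D$, slide copies of a point of $U_i\cap\cl H$ along segments to the points of $U'_i\cap\cl H$.
This joins $U$ to $U\cup U'$ within $\A$, and $U'$ is joined to $U\cup U'$ in the same way.

\textbf{Step 3:} If $(C,D)$ is not decisive, the second alternative holds.

There are $S$ and $H$ with $t(S,H)\geq(C,D)$, and a point $x\in f(S)\setminus\cl H$.
Enlarge $H$ slightly, keeping $x\notin\cl H$, so that $S_i$ meets $H$ for each $i\in D$.
By continuity, there is a full configuration $V$ such that $V_i\subset S_i$ for all $i$, $V_i\cap H$ is spanning for all $i\in D$, and $x\in F(V)$.
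Move $x$ slightly so that also $x\notin\Sk(V)$.
For $s\in[0,1]$, let
\[V^s_i\equiv\begin{cases}V_i,&i\in C,\\(V_i\cap\cl H)\cup\bigl(x+s(V_i-x)\bigr),&i\in D\setminus C,\\x+s(V_i-x),&i\notin D.\end{cases}\]
Then $V^1=V$.
For $s>0$, the configuration $V^s$ is full, and $x\notin\Sk(V^s)$ by radial invariance.
So $x\in F(V^s)$ by the path principle.
The triple $(H,x,V^0)$ belongs to $\A$, and $x\in\cl F(V^0)$ by continuity.
\end{proof}

Let $V$ be full.
A \textit{facet half-space} of $F(V)$ is a half-space $H\supseteq F(V)$ whose boundary contains a facet of $\cl F(V)$.
By Lemma~\ref{skel}, $F(V)$ is the intersection of its facet half-spaces.
The tally $(C,D)$ of such an $H$ is given by $C=\{i:V_i\subseteq\cl H\}$ and $D=\{i:V_i\cap\cl H\neq\varnothing\}$.
Adding points of $\hull{V_i}$ to $V_i$ does not change the profile.
So, whenever $H$ is given, I assume that $M_i\equiv V_i\setminus\cl H$ is spanning for each $i\notin C$.

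\begin{lem}\label{gather}
Let $V$ be full, and let $H$ be a facet half-space of $F(V)$ with tally $(C,D)$.
For $i\notin C$, let $V^\circ_i$ be either $V_i$ or $V_i\cap\cl H$.
Define $V[z]_i\equiv V_i$ for $i\in C$ and $V[z]_i\equiv V^\circ_i\cup\{z\}$ for $i\notin C$.
If $V[z]$ is regular for every $z\notin H$, then $F(V[z])\subseteq H$ for some $z\notin\cl H$.
\end{lem}

\begin{proof}
Call $w\in\partial H$ \textit{clear} for a configuration if every piece that contains $w$ lies in $\partial H$.
A piece that does not lie in $\partial H$ meets it in dimension at most $d-2$, so the clear points are dense in $\partial H$.

\textbf{Step 1:} Let $U^s$, for $s$ in a compact interval, be full configurations obtained by continuously moving points that remain outside $\cl H$.
Let $w$ be clear for all of them.
If the condition
\begin{equation}\label{wall}F(U^s)\subseteq H\quad\text{and}\quad w\in\cl F(U^s)\end{equation}
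holds for one $s$, then it holds for all $s$, and $\cl F(U^s)$ contains a neighborhood of $w$ in $\partial H$.

By compactness, some ball $B$ about $w$ meets every $\Sk(U^s)$ only within $\partial H$.
Each open half of $B\setminus\partial H$ thus lies wholly inside or wholly outside $F(U^s)$, independently of $s$.
By convexity, \eqref{wall} holds exactly when the half in $H$ lies inside and the other half lies outside.

\textbf{Step 2:} The sets $M_i$ can be contracted toward the facet.

Choose a point $x$ of the facet that is clear for $V$.
For $s\in(0,1]$, obtain $V^s$ by giving each $i\notin C$ the set $V^\circ_i\cup(x+s(M_i-x))$.
Then $V^1=V$, each $V^s$ is full, and $x$ remains clear by radial invariance.
By Step 1, $F(V^s)\subseteq H$, and $\cl F(V^s)$ contains a neighborhood of $x$ in $\partial H$.
Letting $s\rightarrow0$ gives $F(V[x])\subseteq H$.

Choose $y\in F(V[x])$ and put $e\equiv x-y$.
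This vector points out of $H$.
For $\tau\geq0$, obtain the full configuration $V^{s,\tau}$ by giving each $i\notin C$ the set
\[V^\circ_i\cup\bigl(x+\tau e+s(M_i-x)\bigr).\]
By continuity at $V[x]$, there are $\eta\in(0,1)$ and a ball $B'$ about $y$ such that $B'\subseteq F(V^{s,\tau})$ whenever $s,\tau\leq\eta$.
Fix $s\in(0,\eta]$.
Let $E$ be an open neighborhood of $x$ in $\partial H$ with $E\subseteq\cl F(V^{s,0})$ and $E-e\subseteq B'$.

\textbf{Step 3:} $E\subseteq\cl F(V^{s,\tau})$ for all $\tau\in[0,\eta]$.

Project onto $\partial H$ parallel to $e$.
The projection of each piece does not depend on $\tau$.
Let $w\in E$ lie in no projected piece of dimension less than $d-1$; such points are dense in $E$.
A piece that meets the line $w+\R e$ is then generated by $d$ points whose projections are affinely independent.
It meets the line in a single point $w+(\alpha+\beta\tau)e$.
Here $\alpha$ and $\beta$ are constants, and $\beta\geq0$ is the sum of the barycentric coordinates of $w$ at the moving points.

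The line meets $F(V^{s,\tau})$ at $w-e$.
Hence $\rho(\tau)\equiv\sup\{r:w+re\in F(V^{s,\tau})\}$ is continuous, and $\rho(0)=0$.
By Lemma~\ref{skel}, the graph of $\rho$ lies in finitely many lines of non-negative slope.
So $\rho$ is non-decreasing.
Thus $\rho(\tau)\geq0$, and $w\in\cl F(V^{s,\tau})$.
The claim follows by density.

\textbf{Step 4:} $F(V^{s,\tau})\subseteq H$ for all $\tau\in[0,\eta]$.

The set of such $\tau$ is closed and contains $0$.
Given a member $\tau$, choose $w\in E$ that is clear for $V^{s,\tau}$.
It remains clear for nearby parameters, and it satisfies \eqref{wall} at $\tau$ by Step 3.
By Step 1, the set is also open in $[0,\eta]$, which proves the claim.

Finally, take $\tau=\eta$ and let $s\rightarrow0$.
This gives $F(V[z])\subseteq H$ for $z=x+\eta e\notin\cl H$.
\end{proof}

\begin{lem}\label{core}
Let $V$ be full, and let $H$ be a facet half-space of $F(V)$ with tally $(C,D)$.
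Then $(C,N)$ is decisive.
\end{lem}

\begin{proof}
Apply Lemma~\ref{gather} with $V^\circ_i=V_i$, so that every $V[z]$ is full.
It gives $z\notin\cl H$ with $F(V[z])\subseteq H$.
Let $Y_i=V_i$ for $i\in C$ and $Y_i=V_i\cup\Delta$ for $i\notin C$, where $\Delta$ is a finite set with $z\in\hull{\Delta}$.
By continuity, $z\notin\cl F(Y)$ if $\Delta$ is chosen close enough to $\{z\}$.

Let $A\subset\cl H$ be a finite spanning set that contains $V_C$.
For $a\notin\cl H$, let $U^a_i=V_i$ for $i\in C$ and $U^a_i=A\cup\{a\}$ for $i\notin C$.
Then $(H,a,U^a)$ is a full apex triple of type $(C,N)$.
Suppose that $(C,N)$ is not decisive.
By Lemma~\ref{apex}, $a\in\cl F(U^a)$ for every $a\notin\cl H$.

Choose $y\in F(U^z)$.
By Lemma~\ref{skel}, $y\in\hull{A\cup\{z\}}$.
Let $a=z+\varepsilon(z-y)$.
For small $\varepsilon>0$, we have $a\notin\cl H$, and $y$ still lies in both $F(U^a)$ and $\hull{A\cup\{a\}}$.
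Both sets have $a$ in their closure, and $z\in[y,a)$, so both contain $z$.
Hence there is a point $w$ near $z$ with
\[w\in F(U^a)\cap\hull{A\cup\{a\}}\cap\hull{\Delta},\qquad w\notin F(Y)\cup\Sk(U^a\cup Y).\]
For $s,s'\in(0,1]$, give each $i\in C$ the set $V_i$, and give each $i\notin C$ the set
\[\bigl(w+s(Y_i-w)\bigr)\cup\bigl(w+s'(U^a_i-w)\bigr).\]
These configurations are full, and their skeletons avoid $w$ by radial invariance.
When $s'=1$ and $s$ is small, the profile of standards is that of $U^a$.
When $s=1$ and $s'$ is small, it is that of $Y$.
Since $w\in F(U^a)\setminus F(Y)$, this contradicts the path principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{suff} shows that (c) implies (a), and (a) plainly implies (b).
Assume (b).
Steps 1 and 2 treat $d\geq2$.
In these steps, $\Co\equiv\{C:(C,N)\text{ is decisive}\}$.

\textbf{Step 1:} Let $C\in\Co$, let $H$ be a half-space, and let $z\notin H$.
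Suppose that $U_i$ is a spanning subset of $\cl H$ for $i\in C$, and that $z\in U_i$ for $i\notin C$.
Then the configuration $U$ is regular.

Define $K(U)\equiv\bigcap_{C'\in\Co}\hull{U_{C'}}$.
For full $V$, Lemma~\ref{core} shows that every facet half-space of $F(V)$ contains $K(V)$, and so $K(V)\subseteq F(V)$.
A closed ball in $K(U)$ lies in $K(V)$ for all $V$ near $U$.
By Lemma~\ref{reg}, it therefore suffices to show that $K(U)\neq\varnothing$.
By Helly's theorem, it suffices to find a common point of $\hull{U_{C_0}},\dots,\hull{U_{C_d}}$ for any $C_0,\dots,C_d\in\Co$.

By Lemma~\ref{dec}, some agent $i$ belongs to every $C_k$.
If $i\in C$, any point of $\hull{U_i}$ will do.
Otherwise $z\in U_{C_k}$ for every $k$.
For each $k$, Lemma~\ref{dec} also gives an agent $i_k\in C\cap\bigcap_{j\neq k}C_j$.
Choose $p_k\in\hull{U_{i_k}}$.
Then $p_k\in H$, and $p_k\in\hull{U_{C_j}}$ for all $j\neq k$.
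By Radon's theorem, there are disjoint $I,J\subseteq\{0,\dots,d\}$ and a point
\[y\in\conv\{p_j:j\in I\}\cap\conv\bigl(\{z\}\cup\{p_j:j\in J\}\bigr).\]
If $k\notin I$, the first representation shows that $y\in\hull{U_{C_k}}$.
It also shows that $y\in H$, and hence $y\neq z$.
If $k\in I$, then $k\notin J$.
The second representation then expresses $y$ as a convex combination of $z\in U_{C_k}$ and points of $\hull{U_{C_k}}$, with positive weight on the latter.
So again $y\in\hull{U_{C_k}}$.

\textbf{Step 2:} If $d\geq2$, then $f$ is a half-space rule.

Let $V$ be full, and let $H$ be a facet half-space of $F(V)$ with tally $(C,D)$.
By Lemma~\ref{core}, $C\in\Co$.
Take $V^\circ_i=V_i\cap\cl H$.
By Step 1, $V[z]$ is regular for every $z\notin H$, and so is every apex triple of type $(C,D)$.
Lemma~\ref{gather} gives $z\notin\cl H$ with $F(V[z])\subseteq H$.
The triple $(H,z,V[z])$ has type $(C,D)$, and so $(C,D)$ is decisive by Lemma~\ref{apex}.

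Let $\W$ be the set of decisive tallies.
It is non-empty by the last paragraph, closed upward by definition, and a constitution by Lemma~\ref{dec}.
By definition, $f(S)\subseteq f^\W(S)$ for all $S$.
When $S$ comes from a full configuration, every facet half-space of $f(S)$ passes, and so equality holds.
Such profiles are dense and both rules are continuous.
Therefore $f=f^\W$.

\textbf{Step 3:} If $d=1$, then $f$ is a half-space rule.

By weak neutrality, $\sup f(S)$ is an endpoint of some $S_i$.
Consider the pairs $(S,c)$ such that $c$ is not an endpoint and $(-\infty,c)$ has a given tally.
With the endpoints and $c$ as coordinates, they form a non-empty convex set.
On this set $\sup f(S)-c$ is continuous and never zero, so its sign is constant.
Let $\W_1$ be the set of tallies for which the sign is negative.
It contains $(N,N)$.

Any two tallies $(C,D)\leq(C',D')$ occur at a single profile for two non-endpoints $c<c'$, since each agent's interval can be placed separately.
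As $\sup f(S)<c$ implies $\sup f(S)<c'$, the set $\W_1$ is a game.
In the notation of Lemma~\ref{suff}, for all but finitely many $c$ we have $\sup f(S)<c$ if and only if $g_S(1)\leq c$.
So $\sup f(S)=g_S(1)$.
The same argument gives a game $\W_{-1}$ with $\inf f(S)=-g_S(-1)$.
The tallies of these games are decisive in their directions.
By Lemma~\ref{dec}, the games form a constitution, and $f=f^\W$.

\textbf{Step 4:} The remaining claims hold.

By Lemma~\ref{dec}, the constitution consists of the decisive tallies (direction by direction if $d=1$).
So it is unique, and it is invariant under permutations if $f$ is anonymous.
An invariant constitution clearly gives an anonymous rule.

Let $f$ be responsive, let $(C,D)\in\W_\theta$, and suppose that the members of $C$ support a half-space $H$ with direction $\theta$ at $S$.
Obtain $T$ by enlarging the other standards until they meet $H$.
Then $f(S)\subseteq f(T)\subseteq H$.
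It follows that $(C,C)\in\W_\theta$, and so membership depends only on $C$.
Conversely, suppose that membership depends only on $C$.
Enlarging standards can only remove supporters, so no new half-space passes, and $f$ is responsive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
By Theorem~\ref{main}, the four axioms hold exactly for the half-space rules whose games have the form $\{(C,D):|N\setminus C|\leq p-1\}$, with $p$ a positive integer.

For $d\geq2$, the intersection condition says that $d+1$ sets of size at most $p-1$ cannot cover $N$.
This means that $(d+1)(p-1)<n$, or $p\leq\lceil n/(d+1)\rceil$.
These rules are distinct, because $f^p$ selects the $p$-th largest of $n$ nested standards.

For $d=1$, let $p$ and $q$ be the parameters of $\W_{-1}$ and $\W_1$.
The condition becomes $(p-1)+(q-1)<n$, and the rule is the endpoint rule with parameters $p$ and $q$.

Finally, let $d\geq2$ and $n\leq d+1$.
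If an invariant game contained a tally with $C\neq N$, it would contain, for each agent, a tally in which that agent is not a supporter.
These $n$ tallies would violate the intersection condition.
So the game is $\{(N,N)\}$, and the rule is $f^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contingent}]
A contingent rule has non-empty values by (ii).
It is ordinally neutral because increasing bijections preserve overlap patterns and commute with maxima and minima.
It is responsive by (i), because enlarging the standards weakly raises the pattern.

Conversely, let $f$ be responsive and ordinally neutral.
Let $\Co^+(o)$ consist of the non-empty $C\subseteq N$ such that $\sup f(T)\leq\max_{i\in C}\sup T_i$ for every $T$ with $o(T)\leq o$.
Define $\Co^-(o)$ symmetrically.
Then (i) holds.

Fix $S$, and put $c\equiv\sup f(S)$ and $C\equiv\{i:\sup S_i\leq c\}$.
I show that $C\in\Co^+(o(S))$.
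Let $o(T)\leq o(S)$.
Let $b$ be any number that is not an endpoint of $T$ and that exceeds $\sup T_i$ for all $i\in C$.
I seek an increasing bijection $\phi$ of $\R$ such that, for all $i,j\in N$,
\[\phi(\inf T_j)\geq\inf S_j,\qquad\phi(b)\geq c,\qquad\phi(\sup T_i)\leq\sup S_i.\]
These conditions impose lower and upper bounds on $\phi$ at finitely many points.
A lower bound is strictly less than any upper bound imposed at a point further right, and it is at most any upper bound imposed at the same point.
For the bounds at $\inf T_j$, this follows from $o(T)\leq o(S)$.
For the bound at $b$, note that $b<\sup T_i$ implies $i\notin C$, and hence $c<\sup S_i$.
The values of $\phi$ can therefore be chosen from left to right, each meeting its own bounds, exceeding its predecessor, and lying strictly below all later upper bounds.
Extend $\phi$ piecewise linearly.

Now $\phi(T_i)\subseteq S_i$ for all $i$.
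By the two axioms, $\phi(\sup f(T))\leq\sup f(S)=c\leq\phi(b)$, and so $\sup f(T)\leq b$.
Since this holds for every admissible $b$, the set $C$ is non-empty and $\sup f(T)\leq\max_{i\in C}\sup T_i$.
Thus $C\in\Co^+(o(S))$, and
\[\sup f(S)\leq\min_{C'\in\Co^+(o(S))}\ \max_{i\in C'}\ \sup S_i\leq\max_{i\in C}\ \sup S_i\leq\sup f(S).\]
This is the required formula for the upper endpoint.
The formula for the lower endpoint follows by symmetry.
Condition (ii) holds because $\inf f(S)<\sup f(S)$.
\end{proof}

\end{document}
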